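\documentclass{lmcs}

\keywords{Temporal Logic, Operator-Precedence Languages,
  First-Order Completeness, Partially Ordered Automata}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{wasysym}

\newcommand*{\nx}{\ocircle}
\newcommand*{\bk}{\circleddash}
\newcommand*{\Un}[2]{\mathbin{\mathcal{U}^{#1}_{#2}}}
\newcommand*{\Si}[2]{\mathbin{\mathcal{S}^{#1}_{#2}}}
\newcommand*{\dn}{\mathord{\downarrow}}
\newcommand*{\dia}[1]{\langle #1 \rangle}
\newcommand*{\pa}{\operatorname{par}}
\newcommand*{\tp}{\operatorname{tp}}
\newcommand*{\TY}{\mathsf{Y}}
\newcommand*{\TS}{\mathbin{\mathsf{S}}}

\begin{document}

\title[A Direct Proof of the FO-Completeness of POTL]
{A Direct Proof of the First-Order Completeness of POTL}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Precedence Oriented Temporal Logic (POTL) specifies properties of words
  structured by an operator precedence matrix. Chiari, Mandrioli and Pradella
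  proved that it is equivalent to first-order logic with one free variable, by
  a reduction to Marx's theorem on Conditional XPath. We give a short direct
  proof that assumes no expressive completeness theorem, on trees or on words.
  Its main step is a subset construction for partially ordered automata, in
  which past formulas rename the subsets so that the result is again partially
  ordered. The same proof covers finite words and $\omega$-words.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A temporal logic used for model checking should come with an account of what it
can express. For Linear Temporal Logic (LTL) this is Kamp's
theorem~\cite{Kamp68}: until and since capture First-Order Logic (FOL) on words.
Traces of procedural programs have more structure than a linear order, since
calls are matched with returns. Nested words record this matching, and the logic
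NWTL is FO-complete on them~\cite{AABEIL08}.

Operator Precedence Languages (OPL)~\cite{Floyd63,LMPP15} allow one position to
be matched with many, as when an exception terminates several calls at once.
Chiari, Mandrioli and Pradella introduced Precedence Oriented Temporal Logic
(POTL) for these structures. They proved that POTL is equivalent to FOL with one
free variable on finite Operator Precedence (OP) words~\cite{CMP19}, and later
on OP $\omega$-words~\cite{CMP22}. Their proof identifies OP words with unranked
ordered trees, translates Conditional XPath into POTL, and invokes Marx's
theorem that Conditional XPath is FO-complete~\cite{Marx04,Marx05}. The
elimination of quantifiers thus takes place inside the cited theorem.

In this paper we prove the equivalence from the definitions, using only the
basic facts on Ehrenfeucht--Fra\"iss\'e games. We arrange the positions of an OP
word in a tree of degree at most four, and show that every FO property of a node
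and one of its descendants is recognized by a partially ordered automaton that
walks down from the former to the latter, testing POTL formulas on the way.
Existential quantification amounts to composing such automata. The difficulty is
negation, because the subset construction destroys the order on states. We
restore the order by giving each subset a binary code that depends on the current
node. One application of the expansion law of since shows that the code never
increases lexicographically along a run (Lemma~\ref{lem:complement}). The
argument never uses finiteness of the word.

Section~\ref{sec:opl} recalls OP words and proves the facts we need about them.
Section~\ref{sec:potl} defines POTL and discusses earlier proofs.
Section~\ref{sec:fo} proves the equivalence with FOL, and
Section~\ref{sec:conclusions} concludes.

\section{Operator Precedence Languages}
\label{sec:opl}

Fix a finite set $AP$ of atomic propositions, and let $\Sigma=\mathcal{P}(AP)$.
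Fix also an \emph{operator precedence matrix} $M$, i.e.\ a partial function from
$(\Sigma\cup\{\#\})^2$ to $\{\lessdot,\doteq,\gtrdot\}$. The delimiter $\#$
satisfies $\#\lessdot a$ and $a\gtrdot\#$ for $a\in\Sigma$, and
$\#\doteq\#$.\footnote{This is the convention of~\cite{CMP22}. The proof is
unchanged if the two delimiters are related by $\lessdot$ instead.}
We consider finite words $\#a_1\dots a_n\#$, with positions $0,\dots,n+1$, and
$\omega$-words $\#a_1a_2\dots$, with positions $0,1,2,\dots$.
For positions $i<j$, we write $i\lessdot j$, $i\doteq j$ or $i\gtrdot j$ when $M$
relates their labels in that way. We treat $\#$ as one more atomic proposition.

The next definition restates the usual one of simple and composed chains in
terms of positions.

\begin{defi}
\label{def:arc}
The \emph{arcs} of a word are the least set of pairs of positions that contains
all pairs $(i,i+1)$ and is closed under the following rule. If $\ell\geq1$, the
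pairs $(c_0,c_1),\dots,(c_\ell,c_{\ell+1})$ are arcs, and
\[
  c_0\lessdot c_1\doteq\dots\doteq c_\ell\gtrdot c_{\ell+1},
\]
then $(c_0,c_{\ell+1})$ is an arc. The \emph{chain relation} $\chi(i,j)$ holds
iff $(i,j)$ is an arc and $j>i+1$. The word is an \emph{OP word} if $M$ is
defined on the labels of each of its arcs.
\end{defi}

An arc $(i,j)$ is \emph{downward} if $i\lessdot j$ or $i\doteq j$, and
\emph{upward} if $i\gtrdot j$ or $i\doteq j$. We write $A_d$ and $A_u$ for these
two relations. For any relation $R$, its converse is $R^{-1}$, its transitive
closure is $R^+$, and its reflexive and transitive closure is $R^*$.

Floyd's parser~\cite{Floyd63} keeps a stack of positions, initially just $0$,
and compares the top $i$ with the first unread position $j\geq1$. If
$i\lessdot j$ it reads $j$ and pushes it. If $i\doteq j$ it reads $j$ and puts
it in place of $i$. If $i\gtrdot j$ it pops $i$. It stops when no unread position
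is left.

\begin{lem}
\label{lem:parser}
On an OP word the parser reads every position $j\geq1$, and the pairs it compares
are exactly the arcs.
\end{lem}
\begin{proof}
There are two invariants. The top and the first unread position form an arc; and
if $h$ is just below $i$ on the stack, there is a path of arcs
$h\lessdot c_1\doteq\dots\doteq c_\ell=i$. Reading a position clearly preserves
both, and a pop preserves both by the rule of Definition~\ref{def:arc}. So every
compared pair is an arc, and $M$ is defined on it. As $0$ is never popped and the
stack is finite, every position $j\geq1$ is eventually read.

Conversely, let $\gamma_i$ be the stack just after $i$ is read, with
$\gamma_0=0$. We show by induction on arcs $(i,j)$ that the parser faces $j$ with
stack $\gamma_i$ at some moment. This is clear if $j=i+1$. Otherwise, take
$i=c_0,\dots,c_{\ell+1}=j$ as in the rule. The induction hypothesis gives
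successively $\gamma_{c_s}=\gamma_i\,c_s$ for $s=1,\dots,\ell$. Then the parser
faces $j$ with stack $\gamma_i\,c_\ell$, and pops $c_\ell$.
\end{proof}

We call $C(i)=\{j\mid i\mathrel{A_d^*}j\}$ the \emph{cone} of $i$.

\begin{lem}
\label{lem:arcs}
The following hold in every OP word.
\begin{enumerate}
\item \label{it:unique}
  Exactly one downward arc $(\pa(j),j)$ enters each $j\geq1$, and it is the
  longest arc entering $j$. At most one upward arc leaves each $i$, and if there
  is one it is the longest arc leaving $i$. In particular, $A_d$ is a tree with
  root $0$.
\item \label{it:closure}
  Let $i\leq j$. Then $i\mathrel{A_d^*}j$ iff $\pa(k)\geq i$ whenever
  $i<k\leq j$; and $i\mathrel{A_u^*}j$ iff every $k$ with $i\leq k<j$ has an
  upward arc to a position at most $j$. In particular, $C(i)$ is an interval
  starting at $i$.
\item \label{it:pop}
  $(i,j)$ is an arc with $i\gtrdot j$ iff no arc $(i,k)$ has $i\doteq k$, and
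  $j$ is the first position after $i$ outside $C(i)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The parser compares $j$ with decreasing positions, until a downward
comparison reads $j$. It compares $i$ with increasing positions, and an upward
comparison removes $i$ from the stack.

(2) We first note that
\begin{equation}
\label{eq:inside}
  \text{if $(h,h')$ is an arc and $h<k<h'$, then $\pa(k)\geq h$ and
  $k\mathrel{A_u}k'$ for some $k'\leq h'$.}
\end{equation}
This follows by induction on arcs: $k$ is either one of $c_1,\dots,c_\ell$ or
inside one of the shorter arcs. The two ``only if'' claims follow, since each $k$
is on the path from $i$ to $j$ or inside one of its arcs. For the ``if'' claims,
follow the downward arcs back from $j$, or the upward arcs on from $i$.

(3) $[\Rightarrow]$ By (1), no arc $(i,k)$ has $i\doteq k$. By \eqref{eq:inside}
and (2), all positions strictly between $i$ and $j$ are in $C(i)$. By (1),
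$\pa(j)<i$, so $j\notin C(i)$.

$[\Leftarrow]$ Since $i,\dots,j-1$ are in $C(i)$ and $j$ is not, $\pa(j)<i$. By
\eqref{eq:inside}, an upward arc $(i,k)$ exists. By hypothesis $i\gtrdot k$, and
the first implication gives $k=j$.
\end{proof}

\section{POTL: Syntax and Semantics}
\label{sec:potl}

With $\mathrm{a}$ an atomic proposition and $t\in\{d,u\}$, the formulas of
POTL~\cite{CMP19} are
\begin{align*}
\varphi ::= {}& \mathrm{a} \mid \neg\varphi \mid \varphi\lor\varphi
  \mid \nx^t\varphi \mid \bk^t\varphi \mid \chi_F^t\varphi \mid \chi_P^t\varphi
  \mid \varphi\Un{t}{\chi}\varphi \mid \varphi\Si{t}{\chi}\varphi \\
  &\mid \nx_H^t\varphi \mid \bk_H^t\varphi
  \mid \varphi\Un{t}{H}\varphi \mid \varphi\Si{t}{H}\varphi .
\end{align*}
They are evaluated at positions of OP words. We write $i\models\varphi$, leaving
the word implicit, and use $\top$, $\bot$ and the other connectives as usual.

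\medskip\noindent\textbf{Next/back operators.}
We have $i\models\nx^t\varphi$ iff $i\mathrel{A_t}i+1$ and $i+1\models\varphi$.
We have $i\models\chi_F^t\varphi$ iff $i\mathrel{A_t}j$ and $j\models\varphi$ for
some $j>i+1$. The operators $\bk^t$ and $\chi_P^t$ follow the same arcs
backwards.

\medskip\noindent\textbf{Summary until/since operators.}
We have $i\models\varphi\Un{t}{\chi}\psi$ iff some $A_t$-path starts at $i$, has
$\psi$ at its last position, and has $\varphi$ at all the others. We have
$i\models\varphi\Si{t}{\chi}\psi$ iff some $A_t$-path ends at $i$, has $\psi$ at
its first position, and has $\varphi$ at all the others. A path may consist of a
single position.

In~\cite{CMP19} a summary path must take at each step the longest $A_t$-arc that
does not pass its endpoint. Every $A_t$-path does so, by
Lemma~\ref{lem:arcs}(\ref{it:unique}) for $t=u$ and by
Lemma~\ref{lem:arcs}(\ref{it:closure}) for $t=d$.

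\medskip\noindent\textbf{Hierarchical operators.}
The \emph{$u$-row} of a position $h$ is $\{k\mid\chi(h,k),\ h\lessdot k\}$, and
its \emph{$d$-row} is $\{k\mid\chi(k,h),\ k\gtrdot h\}$. By
Lemma~\ref{lem:arcs}(\ref{it:unique}), the $t$-rows of distinct positions are
disjoint, and a row omits no position between two of its members that is
$\chi$-related to $h$. Let $i\mathrel{H_t}j$ mean that $j$ is the next member of
a $t$-row after $i$. The operators $\nx_H^t$ and $\bk_H^t$ take one $H_t$-step
forwards and backwards. The operators $\Un{t}{H}$ and $\Si{t}{H}$ are defined
like the summary ones, on $H_t$-paths contained in a $t$-row. They are thus false
at positions that belong to no $t$-row.

\subsection{Comparison with earlier proofs}

\subsubsection{Logics on OPL and on trees}
The proofs in~\cite{CMP19,CMP22}, like the one for NWTL~\cite{AABEIL08}, rest on
Marx's theorem. In~\cite{CMP22}, $\omega$-words need a further composition
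argument that separates two classes of infinite trees. The tree $A_d$ and the
properties of $\chi$ in Lemma~\ref{lem:arcs} come, in substance,
from~\cite{CMP19}. We modify that tree by a partial first-child/next-sibling
encoding. One identity, \eqref{eq:star} below, then replaces the case analyses
that translate the sibling axes.

Expressive completeness of until and since on trees goes back to
Schlingloff~\cite{Sch92}. The recent automata characterizations of FOL on
trees~\cite{BDMMP26} take his theorem as a starting point. Reducing FO-completeness to
complementation of path relations is Marx's strategy~\cite{Marx05a,Marx05}.
Lemma~\ref{lem:glue} is a standard composition argument, in the tradition
of~\cite{HT87,IK89}.

\subsubsection{Logics on words}
The proofs of Kamp's theorem by Rabinovich~\cite{Rab14} and by ten Cate and
Gastin~\cite{tCG26} also complement a class of binary relations with temporal
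tests; see also~\cite{BFG18}. Our path relations are the analogue, on trees, of
the forward programs of~\cite{tCG26}. Those proofs concern linear orders.
Rabinovich's, for instance, compares the witness of an until formula with the end
of an interval, and in a tree the two may lie on different branches. Our
complementation adds only past tests, so branching does not affect it. Viewing a
since formula as a one-bit reset automaton is classical~\cite{CPP93}, and so is
exploiting the merging of runs that start at different points~\cite{BP11}. The
contribution of this paper is the coding of subsets in
Lemma~\ref{lem:complement}, for which we know no earlier source, and the short
proof that it makes possible.

\section{First-Order Completeness}
\label{sec:fo}

FOL on OP words has equality, the relations $<$ and $\chi$, and a unary predicate
for each atomic proposition. Two formulas are \emph{equivalent} if they agree at
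all positions of all OP words over $M$, finite or infinite. Likewise, a
\emph{relation} below is given on every OP word, and a formula that defines it
must not depend on the word.

\subsection{From POTL to FOL}

\begin{lem}
\label{lem:easy}
Every POTL formula is equivalent to an FO formula with one free variable.
\end{lem}
\begin{proof}
The precedence between two positions depends only on their labels. Hence $A_t$,
the rows and $H_t$ are FO-definable, which settles all next and back operators.
Let $R$ be $A_t$ or $H_t$. Then $R^*$ is FO-definable: for $A_t$ by
Lemma~\ref{lem:arcs}(\ref{it:closure}), and for $H_t$ because
$x\mathrel{H_t^+}y$ says that $x<y$ lie in the same $t$-row. At most one $R$-path
joins two given positions, by Lemma~\ref{lem:arcs}(\ref{it:unique}) and the
disjointness of rows. So the until on $R$-paths is
\[
  \exists y\,\big(x\mathrel{R^*}y\land\psi(y)\land
  \forall z\,(x\mathrel{R^*}z\land z\mathrel{R^+}y\to\varphi(z))\big),
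\]
and the since is obtained by replacing $R$ with $R^{-1}$. For $R=H_t$ we also
require that $x$ belong to a $t$-row.
\end{proof}

\subsection{A tree of degree four}
\label{sec:tree}

From now on, \emph{row} means $u$-row. Each position $j\geq1$ has exactly one of
four \emph{colors}, defined by the following formulas $\kappa_c$. Here
$\rho=\top\Un{u}{H}\top$ expresses membership in a row.
\[
\begin{array}{c|l|l}
c & j \text{ has color } c \text{ if} & \kappa_c\\
\hline
1 & \pa(j)=j-1 & \bk^d\top\\
2 & j \text{ is the first member of a row} & \rho\land\neg\bk_H^u\top\\
3 & \chi(\pa(j),j) \text{ and } \pa(j)\doteq j & \chi_P^d\top\land\neg\rho\\
4 & j \text{ is a later member of a row} & \bk_H^u\top
\end{array}
\]
Let $T$ be the tree on the positions in which the parent of $j$ is $\pa(j)$ if
$j$ has color $1$, $2$ or $3$, and is the preceding member of its row if $j$ has
color $4$. Its root is $0$. By Lemma~\ref{lem:arcs}(\ref{it:unique}), a node has
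at most one child of each color. We write $\dn$ for the parent-to-child relation
of $T$, and $T_x$ for the subtree at $x$.

\begin{exa}
Let $a\lessdot b$, $a\doteq c$, $b\gtrdot b$ and $b\gtrdot c$. In $\#abbbc\#$,
the relation $\chi$ consists of $(1,3)$, $(1,4)$, $(1,5)$ and $(0,6)$, and the
row of $1$ is $\{3,4\}$. In $T$, the children of $0$ are $1$ and $6$. The
children of $1$ are $2$, $3$ and $5$, of colors $1$, $2$ and $3$. Position $4$ is
the child of $3$, of color $4$.
\end{exa}

We write $RR'$ for the composition ``first $R$, then $R'$'', and $[\beta]$ for
the identity relation on the positions that satisfy $\beta$. The property
$\dia{R}\varphi$ holds at $i$ iff $i\mathrel{R}j$ and $j\models\varphi$ for some
$j$. Call $R$ \emph{navigable} if $\dia{R}\varphi$ and $\dia{R^{-1}}\varphi$ are
expressible in POTL for every POTL formula $\varphi$. In that case we use the
same notation for the resulting formulas. For a POTL formula $\beta$, the
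relation $[\beta]$ is navigable. Unions and compositions of navigable relations
are navigable.

\begin{lem}
\label{lem:nav}
The relations $\dn$ and $(\dn[\beta])^*$ are navigable, for every POTL formula
$\beta$.
\end{lem}
\begin{proof}
The semantics of POTL gives four navigable relations directly:
\[
\begin{array}{c|l|l}
R & \dia{R}\varphi & \dia{R^{-1}}\varphi\\
\hline
A_d & \nx^d\varphi\lor\chi_F^d\varphi & \bk^d\varphi\lor\chi_P^d\varphi\\
H_u & \nx_H^u\varphi & \bk_H^u\varphi\\
(A_d[\beta])^* & \varphi\lor\dia{A_d}(\beta\Un{d}{\chi}(\beta\land\varphi))
  & \beta\Si{d}{\chi}\varphi\\
(H_u[\beta])^* & \varphi\lor\nx_H^u(\beta\Un{u}{H}(\beta\land\varphi))
  & \varphi\lor(\beta\Si{u}{H}\varphi)
\end{array}
\]
By definition, $\dn=H_u\cup A_d[\neg\kappa_4]$. A path of $T$ therefore consists
of some $H_u$-steps, followed by blocks of the form $A_d[\neg\kappa_4]H_u^*$.
These blocks correspond exactly to the downward arcs. The block of the arc
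$(\pa(j),j)$ enters the earlier members of the row containing $j$, if any, and
then $j$. The formula $\hat\beta=\neg\dia{(H_u^*)^{-1}}\neg\beta$ holds at $j$
iff all these nodes satisfy $\beta$. Hence
\begin{equation}
\label{eq:star}
  (\dn[\beta])^*=(H_u[\beta])^*\,(A_d[\hat\beta])^*,
\end{equation}
which is navigable.
\end{proof}

Let $x\prec_c y$ mean that $y$ is in the subtree at the child of $x$ of color
$c$. We view $T$, and each $T_x$, as a structure with the relations
$\prec_1,\dots,\prec_4$ and the atomic propositions. FO formulas in this
signature are called \emph{tree formulas}.

\begin{lem}
\label{lem:interpret}
The relations $<$ and $\chi$ are defined in $T$ by tree formulas.
\end{lem}
\begin{proof}
By \eqref{eq:star}, $\dn^*=H_u^*A_d^*$. So the subtrees at the children of a node
$z$, when they exist, are as follows. For color $1$ we get $C(z+1)$, for color
$2$ the cones of the members of the row of $z$, and for color $3$ the cone of the
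$j$ with $\chi(z,j)$ and $z\doteq j$. For color $4$ we get the cones of the later
members of the row containing $z$.

The first three sets make up $C(z)\setminus\{z\}$. Thus
${A_d^+}={\prec_1}\cup{\prec_2}\cup{\prec_3}$, and so cones and $A_d$ are
definable. By Lemma~\ref{lem:arcs}, cones are intervals, and an arc with
$z\doteq j$ is the longest one leaving $z$. Hence the four sets come after $z$,
and in the order of their colors. It follows that $x<y$ iff either $x\prec_c y$
for some $c$, or $z\prec_c x$ and $z\prec_{c'}y$ for some $z$ and some $c<c'$.
Finally, Lemma~\ref{lem:arcs}(\ref{it:pop}) defines the arcs that are not
downward from $A_d$, cones, $<$ and labels. All arcs are therefore definable, and
so is $\chi$.
\end{proof}

\subsection{Partially ordered automata}

\begin{defi}
A \emph{po-automaton} has states $1,\dots,N$ and POTL formulas $\iota_q$
(initial), $\eta_q$ (final) and $\alpha_{pq}$ (transition), for
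$1\leq p\leq q\leq N$. A \emph{run} on a path $v_0,\dots,v_r$ of $T$, with
$r\geq0$, is a sequence of states $q_0\leq\dots\leq q_r$ such that
$v_0\models\iota_{q_0}$ and $v_s\models\alpha_{q_{s-1}q_s}$ for $1\leq s\leq r$.
It is \emph{accepting} if $v_r\models\eta_{q_r}$. The automaton \emph{recognizes}
the set of pairs $(x,y)\in\dn^*$ such that the path from $x$ to $y$ has an
accepting run. A relation recognized by a po-automaton is a \emph{path relation}.
\end{defi}

\begin{lem}
\label{lem:basic}
Path relations are navigable. They include $[\beta]$, $\dn$ and $\dn^*$, and are
closed under union and composition.
\end{lem}
\begin{proof}
Put $L_q=(\dn[\alpha_{qq}])^*$. The recognized relation is the finite union, over
all nonempty sequences of states $q_1<\dots<q_s$, of
\[
  [\iota_{q_1}]\,L_{q_1}\,\dn[\alpha_{q_1q_2}]\,L_{q_2}\cdots
  \dn[\alpha_{q_{s-1}q_s}]\,L_{q_s}\,[\eta_{q_s}].
\]
It is navigable by Lemma~\ref{lem:nav}. The relations $[\beta]$, $\dn$ and
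$\dn^*$ have obvious automata with at most two states. For a union, list the
states of one automaton before those of the other, with transition formulas
$\bot$ between them. For a composition, list them in the same way, and let $p,p'$
range over the first automaton and $q$ over the second. The transition from $p$
to $q$ gets the formula
$\bigvee_{p'\geq p}(\alpha_{pp'}\land\eta_{p'}\land\iota_q)$, the initial formula
of $q$ becomes $\bigvee_p(\iota_p\land\eta_p\land\iota_q)$, and the final formula
of $p$ becomes $\bot$.
\end{proof}

We now come to the main step. Let $\TY\varphi=\dia{\dn^{-1}}\varphi$ and
$\beta\TS\varphi=\dia{((\dn[\beta])^*)^{-1}}\varphi$ be the back and since
operators of $T$. They are expressible in POTL by Lemma~\ref{lem:nav}, and they
satisfy the expansion law
\begin{equation}
\label{eq:expansion}
  \beta\TS\varphi\;\equiv\;\varphi\lor\big(\beta\land\TY(\beta\TS\varphi)\big).
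\end{equation}
The statement ``state $q$ is reachable'' obeys a recurrence of the same shape
along a path, although its initial value depends on where the run began. Two
solutions of such a recurrence that agree at one node keep agreeing. We therefore
record, for each state, only whether the two solutions differ.

\begin{lem}
\label{lem:complement}
If $R$ is a path relation, so is $\dn^*\setminus R$.
\end{lem}
\begin{proof}
Let $\mathcal{A}$ recognize $R$. On entering a node $v$, the subset construction
replaces a set $X$ of states with
\[
  \delta_v(X)=\{q\mid v\models\alpha_{pq}\text{ for some }p\in X,\ p\leq q\}.
\]
For $b\in\{0,1\}^N$, define POTL formulas by recursion on $q=1,\dots,N$:
\[
  \theta^b_q=\alpha_{qq}\TS\bigvee_{p<q}\big(\alpha_{pq}\land\TY\lambda^b_p\big),
  \qquad
  \lambda^b_q=
  \begin{cases}
    \theta^b_q & \text{if } b_q=0,\\
    \neg\theta^b_q & \text{if } b_q=1.
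  \end{cases}
\]
We say that $b$ \emph{codes} $X$ at $v$ if $X=\{q\mid v\models\lambda^b_q\}$. The
formula $\theta^b_q$ depends only on $b_1,\dots,b_{q-1}$. Once these bits are
chosen, exactly one value of $b_q$ gives $\lambda^b_q$ the required truth value.
So at each node every set has exactly one code.

We claim that if $b$ codes $X$ at $u$, and $b'$ codes $\delta_v(X)$ at a child
$v$ of $u$, then $b'\leq b$ in the lexicographic order. Otherwise, the first
index $q$ where they differ has $b_q=0$ and $b'_q=1$, and $\theta^b_q$ and
$\theta^{b'}_q$ are the same formula $\theta$. Since $b_q=0$, we have
$\lambda^b_q=\theta$. So \eqref{eq:expansion} gives
\[
  v\models\theta
  \iff v\models\bigvee_{p\leq q}\big(\alpha_{pq}\land\TY\lambda^b_p\big)
  \iff q\in\delta_v(X).
\]
But $b'_q=1$ means that $q\in\delta_v(X)$ iff $v\not\models\theta$. This
contradiction proves the claim.

Now take the po-automaton whose states are the codes, listed in decreasing
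lexicographic order, with the following formulas (for $b'\leq b$):
\begin{gather*}
  \iota'_b=\bigwedge_q(\lambda^b_q\leftrightarrow\iota_q),
  \qquad
  \eta'_b=\neg\bigvee_q(\lambda^b_q\land\eta_q),\\
  \alpha'_{bb'}=\bigwedge_q\Big(\lambda^{b'}_q\leftrightarrow
    \bigvee_{p\leq q}(\alpha_{pq}\land\TY\lambda^b_p)\Big).
\end{gather*}
By the uniqueness of codes and the claim, it has exactly one run on each path.
The state of this run at a node codes the set of states that $\mathcal{A}$ can
reach there. The run is thus accepting iff $\mathcal{A}$ has no accepting run.
\end{proof}

\subsection{From FOL to POTL}

We use the following standard facts~\cite[Chapter~3]{Libkin04}, which hold for
finite and infinite structures over a finite relational signature. The
\emph{$k$-type} of a tuple in a structure is the set of formulas of quantifier
rank at most $k$ that it satisfies. For each tuple length there are finitely many
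$k$-types, each defined by one formula of rank at most $k$. Two tuples have the
same $k$-type iff Duplicator wins the $k$-round Ehrenfeucht--Fra\"iss\'e game
that starts from them.

For $y$ in $T_x$, let $\tp_k(x,y)$ be the $k$-type of $(x,y)$ in the structure
$T_x$.

\begin{lem}
\label{lem:glue}
Let $y,z$ be nodes of $T_x$ with lowest common ancestor $m$. In the tree $T'$ of
any OP word, let $m'$ be in $T'_{x'}$ and let $y',z'$ be in $T'_{m'}$. Suppose
that
\[
  \tp_k(x,m)=\tp_k(x',m'),\quad
  \tp_k(m,y)=\tp_k(m',y'),\quad
  \tp_k(m,z)=\tp_k(m',z').
\]
Then $(x,y,z)$ in $T_x$ and $(x',y',z')$ in $T'_{x'}$ have the same $k$-type.
\end{lem}
\begin{proof}
Split $T_x$ into three zones. Zone 1 consists of the nodes that are not strictly
below $m$. Zone 2 is $\{v\mid m\prec_c v\}$, where $c$ is the color with
$m\prec_c y$; it is empty if $y=m$. Zone 3 is the rest. Split $T'_{x'}$ in the
same way, using $m'$ and $y'$. The second equality shows that both splits use the
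same color $c$, or that $y=m$ and $y'=m'$. As $m$ is the lowest common ancestor,
$z$ is either $m$ or in zone 3. By the third equality, $z'$ is correspondingly
either $m'$ or in zone 3.

Duplicator answers each move in zone $i$ by her winning strategy for the $i$-th
equality. All three games start with $m$ matched to $m'$, and zones are defined
by atomic relations to these nodes, so the answer is again in zone $i$. The
matched pairs within one zone, including the initial ones, all belong to one of
the three games, which preserves their atomic relations. For $u$ in zone 1 and
$v$ in another zone, $u\prec_e v$ holds iff either $u\prec_e m$, or $u=m$ and
$m\prec_e v$; these conditions are preserved too. No other atomic relation holds
between different zones. So Duplicator wins.
\end{proof}

\begin{lem}
\label{lem:main}
For every tree formula $\varphi(x,y)$, the following is a path relation:
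\[
  R_\varphi=\{(x,y)\in\dn^*\mid T_x\models\varphi(x,y)\}.
\]
\end{lem}
\begin{proof}
We use induction on quantifier rank. The atoms $\mathrm{a}(x)$, $\mathrm{a}(y)$,
$x=y$ and $x\prec_c y$ give $[\mathrm{a}]\dn^*$, $\dn^*[\mathrm{a}]$, $[\top]$
and $\dn[\kappa_c]\dn^*$. Every other atom gives $[\top]$, $[\bot]$ or $\dn^*$.
Lemmas~\ref{lem:basic} and~\ref{lem:complement} handle Boolean combinations.

It remains to treat $\varphi=\exists z\,\psi(x,y,z)$, where $\psi$ has rank $k$.
Let $G$ be the finite set of all triples
$(\tp_k(x,m),\tp_k(m,y),\tp_k(m,z))$ that arise, in any OP word, from nodes with
$T_x\models\psi(x,y,z)$, where $m$ is the lowest common ancestor of $y$ and $z$.
For a $k$-type $\tau$, the induction hypothesis says that $R_\tau$ is a path
relation. So $\dia{R_\tau}\top$ is a POTL formula, by Lemma~\ref{lem:basic}. We
have
\[
  R_\varphi=\bigcup_{(\tau_1,\tau_2,\tau_3)\in G}
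  R_{\tau_1}\,\big[\dia{R_{\tau_3}}\top\big]\,R_{\tau_2}.
\]
The inclusion $\subseteq$ holds by the definition of $G$, and $\supseteq$ by
Lemma~\ref{lem:glue}. The right-hand side is a path relation by
Lemma~\ref{lem:basic}.
\end{proof}

\begin{thm}
\label{thm:main}
POTL and FOL with one free variable have the same expressive power, both on
finite OP words and on OP $\omega$-words.
\end{thm}
\begin{proof}
One direction is Lemma~\ref{lem:easy}. For the other, Lemma~\ref{lem:interpret}
rewrites a given FO formula as a tree formula $\varphi(y)$, which we regard as
having a dummy free variable $x$. Since $T_0=T$, the formula holds at $j$ iff
$(0,j)\in R_\varphi$. The root $0$ is the only node satisfying $\neg\TY\top$. By
Lemmas~\ref{lem:main} and~\ref{lem:basic}, $R_\varphi$ is navigable, so
$\dia{R_\varphi^{-1}}\neg\TY\top$ is an equivalent POTL formula.
\end{proof}

Temporal operators enter the construction only through the two tables of
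Section~\ref{sec:tree}. We thus also recover the complete fragment identified
in~\cite{CMP19}.

\begin{cor}
Every FO formula with one free variable is equivalent to a POTL formula whose
temporal operators are among
$\nx^d$, $\bk^d$, $\chi_F^d$, $\chi_P^d$, $\Un{d}{\chi}$, $\Si{d}{\chi}$,
$\nx_H^u$, $\bk_H^u$, $\Un{u}{H}$ and $\Si{u}{H}$.
\end{cor}

\section{Conclusions}
\label{sec:conclusions}

We proved the FO-completeness of POTL by a single induction on quantifier rank,
with one composition lemma for quantifiers and one subset construction for
negation. Operator precedence is needed only to set up the tree $T$. Kamp's
theorem on the natural numbers is a special case rather than an ingredient: if
all letters are related by $\lessdot$, then $\omega$-words have no chains and
POTL reduces to LTL with past operators. The result concerns expressive power
only, and we have not tried to bound the size of the translation.

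\end{document}
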